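# Bounds for Rational Points in Terms of the Newton Polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of rational points on a curve of large genus over a finite field is bounded in terms of the area between its Newton polygon and the supersingular line. It follows that no asymptotically good family is asymptotically supersingular. Over a field of square order $q$, the slopes in a family that attains the Drinfeld–Vlăduţ bound have mean distance at least $(\sqrt q-1)\log_q(1+1/\sqrt q)-o(1)$ from $1/2$. The constant is sharp for Weil polynomials with nonnegative place counts. As an application, more than 58% of the slopes of $X_0(M)$ modulo 2 differ from $1/2$, for every large odd $M$. The proofs combine the explicit formula with the $p$-divisibility of a discriminant and of a special value.

## 1 Introduction

The slopes of a smooth, projective, geometrically connected curve of genus $g$ over $\mathbb F_q$ are the valuations $\lambda_1\le\dots\le\lambda_{2g}$ of its Frobenius eigenvalues. Here $v$ is a valuation above the characteristic $p$, normalized by $v(q)=1$. The curve is supersingular if every slope is $1/2$.

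Supersingular curves of arbitrarily large genus exist over each finite field. Over $\mathbb F_2$ they exist in every genus [8]. They include the maximal curves, which attain the Weil bound. On the other hand, Kumar, Mondal, Ross and Xue [10] recently proved that only finitely many modular Jacobians are supersingular modulo a given prime. We show that the Newton polygons of modular curves stay at a distance proportional to $g$ from the supersingular polygon. The same holds in every family with many rational points.

Write $r=\sqrt q$, let $N_m$ be the number of points over $\mathbb F_{q^m}$, and put $N=N_1$. A family of curves with $g\to\infty$ is *asymptotically good* if $N/g$ is bounded away from zero. The Drinfeld–Vlăduţ bound [5] states that $\limsup N/g\le r-1$, and a family with $N/g\to r-1$ is *optimal*. Optimal families exist when $q$ is a square [9], [18].

The distribution of the Frobenius angles in such families is described by Tsfasman–Vlăduţ [17] and Serre [15]. On the $p$-adic side, the $p$-rank has been computed in several optimal towers [1], [4], and superspecial curves have bounded genus [6]. We know of no earlier bound for $N/g$ that depends on the Newton polygon.

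The vertical distance at $k$ between the supersingular line and the Newton polygon is $D(k)=\sum_{i\le k}(1/2-\lambda_i)$. Define the *depth* and the *area* of the polygon by
$$\Delta=\frac{D(g)}{g}=\frac1{2g}\sum_{i=1}^{2g}\Big|\lambda_i-\frac12\Big|,\qquad \mathcal A=\frac1{g^2}\sum_{k=0}^{2g}D(k).$$
Both equal $0$ for a supersingular curve and $1/2$ for an ordinary curve. Since $D$ is concave, $\Delta\le\mathcal A\le2\Delta$. A family is *asymptotically supersingular* if $\Delta\to0$. This condition does not require any Frobenius angle to be a rational multiple of $\pi$. We consider three problems.

**(Problem 1)** Can an asymptotically good family be asymptotically supersingular?

The answer is no. For $g\ge q^2$, put
$$K=\lfloor\log_q g\rfloor,\qquad \varepsilon=\frac{\log K}{K}.$$
In Section 2.2 we prove that every curve with $g\ge q^2$ satisfies
$$\Big(\frac Ng\Big)^2\log\frac q{q-1}\ \le\ 2\mathcal A\log q+O(\varepsilon).\tag{1}$$
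The implied constants here and in Section 2 are absolute.

**(Problem 2)** How large must the depth be in an optimal family?

Put
$$\Delta_q=\frac{(r-1)\log(1+1/r)}{\log q}.$$
In Section 2.3 we prove, for square $q$ and $g\ge q^2$, that
$$\frac Ng\ \le\ (r-1)\left(\frac{1+2\Delta\log q}{1+2\Delta_q\log q}+O(\varepsilon)\right).\tag{2}$$
This improves the Drinfeld–Vlăduţ bound as soon as $\Delta<\Delta_q$. In particular, an optimal family has $\liminf\Delta\ge\Delta_q$. Modular curves are treated in Section 2.4.

Both proofs use only the zeta function. By a *formal curve* of genus $g$ we mean a polynomial
$$L(T)=\prod_{i=1}^{2g}(1-\alpha_iT)\in\mathbb Z[T]$$
with the following properties.

**(a)** $|\alpha_i|=r$ for all $i$, and $L(T)=q^gT^{2g}L(1/(qT))$.

**(b)** The integers $B_d$ defined by $N_m=q^m+1-\sum_i\alpha_i^m=\sum_{d\mid m}dB_d$ are nonnegative.

By Weil's theorem, the numerator of the zeta function of a curve is a formal curve.

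**(Problem 3)** For square $q$, determine the least limiting depth of an optimal family of formal curves.

The least value is exactly $\Delta_q$. In Section 3 we construct an optimal family of formal curves with all slopes in $[1/2-\Delta_q,\,1/2+\Delta_q]$.

## 2 The explicit formula with a $p$-adic term

We begin with the consequences of the explicit formula [14] that we need. We then estimate two nonzero elements of $\mathbb Z[1/p]$, from above by the point counts and from below by the slopes. The use of discriminants and resultants to restrict the distribution of conjugate algebraic integers goes back to Schur [13] and Smyth [16]. Bombieri and Zannier [3] use the $p$-adic size of a discriminant in a similar way to bound heights.

Throughout this section, $L$ is a formal curve with $g\ge q^2$.

### 2.1 General bounds for point counts and multiplicities

Write $\alpha_i=rz_i$ and $z_i=e^{\sqrt{-1}\,\theta_i}$, and put $x_m=N_m/(gr^m)$. Then
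$$t_m:=\sum_{i=1}^{2g}z_i^m=r^m+r^{-m}-gx_m .\tag{3}$$
As in [5], we use the Fejér kernel
$$F(\theta)=1+2\sum_{m=1}^{2K-1}w_m\cos m\theta,\qquad w_m=1-\frac m{2K}.$$
It is nonnegative, and $F(0)=2K$. Since $r^{2K}\le g$ and $r\ge\sqrt2$,
$$\sum_{m<2K}w_m(r^m+r^{-m})\le\frac{r^{2K}}K\sum_{j\ge1}jr^{-j}=O(g/K).$$
The $z_i$ are stable under complex conjugation. So, for every real $\varphi$,
$$\sum_iF(\theta_i-\varphi)=2g-2g\sum_{m<2K}w_mx_m\cos m\varphi+O(g/K).\tag{4}$$
The choice $\varphi=0$ gives
$$\sum_{m<2K}w_mx_m\le1+O(1/K),\qquad\text{and hence}\qquad\sum_{m\le K}x_m=O(1).\tag{5}$$
Thus the right side of (4) is $O(g)$ for every $\varphi$. The choice $\varphi=\theta_j$ now gives
$$\#\{i: z_i=z_j\}=O(g/K)\quad\text{for every }j.\tag{6}$$
Multiplicity bounds of this kind are known; compare [7], [11].

By (b) we have $N_m\ge N$. We may therefore write
$$x_m=b(r-1)r^{-m}+y_m,\qquad b=\frac N{(r-1)g},$$
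with $y_1=0$ and $y_m\ge0$. Moreover,
$$\sum_{m<2K}w_m(r-1)r^{-m}\ge\sum_{m\ge1}\Big(1-\frac m{2K}\Big)(r-1)r^{-m}=1-\frac r{2K(r-1)}>\frac18 .$$
It follows from (5) that $b=O(1)$, and then that
$$b+\sum_{m<2K}w_my_m\le1+O(1/K).\tag{7}$$

Finally, put $\rho=e^{-\varepsilon}$. Then $\rho^K=1/K$ and $-\log(1-\rho)=O(\log K)$. For $|z|=1$ we have $|1-\rho z|^2=(1-\rho)^2+\rho|1-z|^2$, so that
$$\log|1-z|\le\frac\varepsilon2+\log|1-\rho z|=\frac\varepsilon2-\sum_{m\ge1}\frac{\rho^m}m\operatorname{Re}z^m .\tag{8}$$
Lower bounds will come from the inequality
$$\log|\Pi|\ge v(\Pi)\log q\qquad\text{for }0\ne\Pi\in\mathbb Z[1/p].\tag{9}$$

### 2.2 Upper bounds in terms of the area (all $q$)

Consider the product over ordered pairs
$$\Pi=\prod_{z_i\ne z_j}(z_i-z_j).$$
The corresponding product of the $\alpha_i-\alpha_j$ is a nonzero, Galois invariant algebraic integer. The number of factors is even, so $\Pi$ is that integer divided by a power of $q$. Hence (9) applies.

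Number the eigenvalues so that $v(\alpha_i)=\lambda_i$, and put $\delta_i=1/2-\lambda_i$. Then $v(z_i-z_j)\ge-\max(\delta_i,\delta_j)$. The $\delta_i$ are nonincreasing and have sum zero, so
$$\sum_{i,j}\max(\delta_i,\delta_j)=2\sum_{i<j}\delta_i=2\sum_kD(k)=2\mathcal Ag^2 .$$
The pairs with $z_i=z_j$ contribute zero to this sum. Indeed, $\alpha$ and $q/\alpha$ have the same multiplicity and opposite values of $\delta$. Thus
$$\log|\Pi|\ge-2\mathcal Ag^2\log q .$$

For an upper bound, apply (8) to each $z_i\bar z_j\ne1$, and then extend the sum to all pairs. By (6), this adds $O(g^2/K)$ terms, each of size $O(\log K)$. We obtain
$$\log|\Pi|\le-\sum_{m\ge1}\frac{\rho^mt_m^2}m+O(\varepsilon g^2).$$

The terms of this series are nonnegative, and we keep those with $m\le K$. For these, (3) gives $t_m/g=-x_m+O(g^{-1/2})$, and $g^{-1/2}=O(1/K)$. Also $\rho^m\ge1-m\varepsilon$. With (5), it follows that
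$$\frac1{g^2}\sum_{m\le K}\frac{\rho^mt_m^2}m\ge\sum_{m\le K}\frac{x_m^2}m-O(\varepsilon).$$
Comparison of the two estimates for $\Pi$ yields
$$\sum_{m\le K}\frac1{mq^m}\Big(\frac{N_m}g\Big)^2\le2\mathcal A\log q+O(\varepsilon).\tag{10}$$

Now use $N_m\ge N$. Since $(N/g)^2=O(q)$, extending the resulting sum to all $m\ge1$ costs $O(q^{-K})$. This proves (1).

By (10), an asymptotically supersingular family has $N_m=o(g)$ for every fixed $m$. Such a family does not become asymptotically good over any finite extension of the base field.

For $q=2$, the bound (1) reads
$$\frac Ng\le\sqrt{2\mathcal A}+o(1).$$
It is smaller than the Drinfeld–Vlăduţ bound whenever $\mathcal A<0.0857$.

### 2.3 Upper bounds in terms of the depth (square $q$)

Now let $r$ be an integer, and consider
$$\Pi=\prod_{z_i\ne-1}(1+z_i).$$
This is the value of $L$ at $-1/r$, with the vanishing factors removed. It is a nonzero element of $\mathbb Z[1/p]$.

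We have $v(1+z_i)\ge-\max(\delta_i,0)$ and $\sum_i\max(\delta_i,0)=\Delta g$. So (9) gives
$$\log|\Pi|\ge-\Delta g\log q .$$
In the other direction, (8) and (6) give
$$\log|\Pi|\le\sum_{m\ge1}(-1)^{m+1}\frac{\rho^mt_m}m+O(\varepsilon g).$$
Since $|t_m|\le2g$, the terms with $m>K$ contribute at most
$$\frac{2g\rho^K}{K(1-\rho)}=O(g/K).$$
For $m\le K$ we substitute (3). The terms $r^m+r^{-m}$ contribute $O(\sqrt g)$ in total. Therefore
$$\sum_{m\le K}(-1)^{m+1}\frac{\rho^mx_m}m\le\Delta\log q+O(\varepsilon).\tag{11}$$

Insert $x_m=b(r-1)r^{-m}+y_m$ on the left. The first part gives
$$b(r-1)\log(1+1/r)+O(\varepsilon)=b\,\Delta_q\log q+O(\varepsilon).$$
For $2\le m\le K$ we have $mw_m\ge2w_2=2(1-1/K)$. By (7), the second part is therefore at least
$$-\sum_{m=2}^K\frac{y_m}m\ge-\frac1{2w_2}\sum_{m<2K}w_my_m\ge-\frac{1-b}2-O(1/K).$$
So (11) becomes
$$b\,\Delta_q\log q-\frac{1-b}2\le\Delta\log q+O(\varepsilon).\tag{12}$$
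Solving for $b$ proves (2).

For example, slopes that become uniformly distributed on $[0,1]$ have $\Delta\to1/4$. Such a family over $\mathbb F_4$ satisfies
$$\limsup\frac Ng\le\frac{1+\log2}{1+2\log(3/2)}<0.935,$$
whereas optimal families over $\mathbb F_4$ have $N/g\to1$.

### 2.4 Lower bounds for the depth of modular curves ($q=p^2$)

Let $p\nmid M$, and let $\psi(M)$ be the index of $\Gamma_0(M)$ in $\mathrm{SL}_2(\mathbb Z)$. The supersingular points of $X_0(M)$ modulo $p$ are rational over $\mathbb F_{p^2}$. There are at least $(p-1)\psi(M)/12$ of them, while $g\le1+\psi(M)/12$. This gives the known estimate $N\ge(p-1)(g-1)$ over $\mathbb F_{p^2}$ [9], [18].

Thus $b\ge1-1/g$ in (12). Since $\Delta_q\log q\ge\log(3/2)$, we obtain, for $g\ge p^4$,
$$\Delta\ge\big(1-O(\varepsilon)\big)\,\frac{(p-1)\log(1+1/p)}{2\log p}.\tag{13}$$
The estimate is uniform in $p$ and $M$. In particular, there is an absolute constant $C$ such that $X_0(M)$ is not supersingular modulo $p$ when $g\ge p^C$.

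No slope is farther than $1/2$ from $1/2$, so the proportion of slopes different from $1/2$ is at least $2\Delta$. For all sufficiently large $M$ prime to $p$, this gives the following bounds.

| $p$ | 2 | 3 | 5 | 7 |
|---|---|---|---|---|
| depth exceeds | 0.292 | 0.261 | 0.226 | 0.205 |
| proportion of slopes $\ne1/2$ exceeds | 58% | 52% | 45% | 41% |

By the Eichler–Shimura relation, $1/2-\Delta$ is the mean of $\min(\operatorname{ord}_pa_p,\,1/2)$ over the eigenvalues $a_p$ of $T_p$ on $S_2(\Gamma_0(M))$. For $p=2$ and large odd $M$, this mean is below $0.208$.

## 3 An asymptotically extremal family

Let $q$ be any prime power. Fix $0<\beta<r-1$ and $0<\lambda<1/2$ such that
$$(1/2-\lambda)\log q>\beta\log(1+1/r).\tag{14}$$
For every large $n$ we construct a formal curve of genus $g=n^2+n$, with all slopes in $[\lambda,1-\lambda]$ and with $N=\beta g+O(n)$.

The successive adjustment of coefficients follows Robinson [12]. Weil polynomials are built from polynomials without zeros in a disc in the work of van Bommel, Costa, Li, Poonen and Smith [2]. In this section, implied constants may depend on the fixed parameters, but not on $n$ or $m$.

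**The limit zeta function.** Choose $s$ with $1+\beta<s<r$. For a small $\eta>0$, put
$$\beta_1=\beta,\qquad\beta_m=\frac{\eta s^m}{m^3}\ \ (m\ge2),\qquad\nu_m=\sum_{d\mid m}d\beta_d,$$
and define, for $|T|<1/s$,
$$Z(T)=\prod_{d\ge1}(1-T^d)^{-\beta_d}=\exp\sum_{m\ge1}\frac{\nu_mT^m}m .$$
If $\eta$ is small enough, then
$$\sum_m\nu_ms^{-m}=\sum_d\frac{d\beta_d}{s^d-1}=\frac\beta{s-1}+O(\eta)\le1.$$
By (14), we may also arrange that $|Z(T)|\ge(1+1/r)^{-\beta}e^{-O(\eta)}>q^\lambda/r$ for $|T|\le1/r$. By continuity, there is an $R$ with $1/r<R<1/s$ and
$$q^\lambda R<\mu:=\min_{|T|\le R}|Z(T)|\le1.\tag{15}$$

**A real approximation.** The function $\frac1\pi\big(1-\sum_m\nu_ms^{-m}\cos m\theta\big)$ is a probability density on $[0,\pi]$. Divide $[0,\pi]$ into $n$ consecutive intervals of mass $1/n$, and choose $\varphi_j$ in the $j$-th interval. The total variation of $2\cos m\theta$ on $[0,\pi]$ is $4m$, so
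$$\Big|\sum_{j=1}^n2\cos m\varphi_j+n\nu_ms^{-m}\Big|\le4m .$$
Put $H(T)=\prod_j(1-2sT\cos\varphi_j+s^2T^2)$. This polynomial has degree $2n$, and
$$\log H(T)=\sum_{m\ge1}\frac{(n\nu_m+e_m)T^m}m,\qquad|e_m|\le4ms^m.\tag{16}$$
In particular, $\log H=n\log Z+O(1)$ on the disc $|T|\le R$.

**The first $n$ coefficients.** Call a coefficient of $T^j$ *admissible* if it is an integer with valuation at least $\lambda j$. The admissible values form an arithmetic progression with difference less than $pq^{\lambda j}$.

Let $\gamma(T)=\sum_{j=1}^{n-1}\gamma_jT^j$. The coefficient of $T^j$ in $e^{\gamma}H^n$ equals $\gamma_j$ plus a function of $\gamma_1,\dots,\gamma_{j-1}$. So we can choose $\gamma_j\in[0,pq^{\lambda j})$, one after another, to make this coefficient admissible for every $j<n$.

Let $P$ be the Taylor polynomial of $e^\gamma$ of degree less than $n$. By (15), $\gamma=O(1)$ on a fixed disc of radius greater than $R$. Cauchy's estimates then give $P=e^\gamma+o(1)$ on $|T|\le R$.

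**The remaining coefficients.** For a real polynomial $f$ of degree at most $2g$, write $f^*(T)=q^gT^{2g}f(1/(qT))$. For $n\le j\le g$, put
$$f_j=T^jH^{k_j},\qquad k_j=\Big\lfloor\frac{g-j}n\Big\rfloor .$$
The degree of $f_j$ is at most $2g-j$, and its leading coefficient is positive. So the lowest term of $f_j+f_j^*$ has degree $j$ and coefficient at least $1$. Define
$$G=PH^n+\sum_{j=n}^gc_jf_j,\qquad L=G+G^* .$$
Since $\deg G\le2g-n$, we have
$$L\equiv G\equiv e^\gamma H^n\pmod{T^n}.$$
Choose $c_j\in[0,pq^{\lambda j})$ successively, so that the coefficient $a_j$ of $L$ is admissible for $n\le j\le g$.

The equality $L=L^*$ gives $a_{2g-j}=q^{g-j}a_j$. As $\lambda<1/2$, these coefficients are admissible too. Hence $L\in\mathbb Z[T]$ has constant term $1$ and degree $2g$, and all its slopes are at least $\lambda$. By the functional equation, they are at most $1-\lambda$.

**Condition (a).** We have $0\le n-k_j<j/n$. On $|T|\le R$ it follows that
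$$\Big|\frac{c_jf_j}{H^n}\Big|\le p\Big(\frac{q^\lambda R}\mu\,e^{O(1/n)}\Big)^j .$$
By (15), the sum of these bounds over $j\ge n$ tends to zero. So $G/H^n=e^\gamma+o(1)$, and we can write
$$G=H^ne^u,\qquad u(0)=0,\qquad u=O(1)\ \text{ on }|T|\le R,\tag{17}$$
with $u$ holomorphic. In particular, $G$ has no zeros in this disc.

The quotient $G^*/G$ has modulus $1$ on $|T|=1/r$ and vanishes at $0$. By the maximum principle, $|G^*|<|G|$ for $|T|<1/r$. So $L$ has no zeros inside that circle. By the functional equation it has none outside, and (a) holds.

**Condition (b).** Let $B_m^0$ be the number of places of degree $m$ on the projective line. For $m<n$, the coefficients of $T^m$ in $\log L$ and in $\log G$ agree. By (16) and (17),
$$N_m=q^m+1+n^2\nu_m+O(nms^m)+O(mR^{-m}).$$
Möbius inversion gives
$$mB_m=mB_m^0+n^2m\beta_m+O(nms^m)+O(mR^{-m}).\tag{18}$$

Let $m\le n^{1/4}$. The second term is at least a constant times $n^2s^m/m^2$. For large $n$, half of it exceeds the first error term. Since $1/R<r$ and $mB_m^0\sim q^m$, the last error term is smaller than $mB_m^0$ for all $m$ beyond some fixed $m_0$. For $m\le m_0$, it is smaller than the other half of the second term. Thus $B_m>0$.

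For $m>n^{1/4}$, condition (a) gives $mB_m=q^m+O(gr^m)$, which is positive for large $n$. So (b) holds. The case $m=1$ of (18) shows that $N=\beta g+O(n)$, and the construction is complete.

Now let $q$ be a square. Then $\Delta_q<1/2$: we have $\Delta_4<0.3$, and $\Delta_q<1/\log q$ for $q\ge9$. With $\lambda=1/2-\Delta_q$, condition (14) holds for every $\beta<r-1$.

Let $\beta$ tend to $r-1$, with $n$ large in terms of $\beta$. We obtain an optimal family of formal curves with all slopes in $[1/2-\Delta_q,\,1/2+\Delta_q]$. Its depth is at most $\Delta_q$, and by (2) it tends to $\Delta_q$.

## 4 Conclusion

Problem 1 has a negative answer over every finite field, in the quantitative form (1). For square $q$, Problem 3 has the exact answer $\Delta_q=(\sqrt q-1)\log_q(1+1/\sqrt q)$.

For Problem 2 we have the lower bound $\Delta_q$ when $q$ is a square, and it applies to the modular curves $X_0(M)$ modulo $p$. We have not shown that actual curves attain it, since the polynomials of Section 3 need not come from curves. Any larger lower bound must use more than (a) and (b). This includes a proof that the depth of $X_0(M)$ tends to $1/2$, which we leave open.
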